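# A short proof of the classification of thick subcategories of discrete derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broomhead proved that the thick subcategories of a discrete derived category correspond to mutation classes of reduced arc-collections, and to non-crossing subgroupoids of the fundamental groupoid of a marked cylinder. We give a short proof of the full theorem. All three posets are identified with the periodic non-crossing partitions of $\mathbb Z$. Closure under cones follows from a perpendicularity argument, and transitivity of mutation from a Euclidean algorithm.

## 1. Introduction

Let $\Bbbk$ be a field, and let $n>r\ge1$ and $m\ge0$. The algebra $\Lambda=\Lambda(r,n,m)$ has vertices $-m,\dots,n-1$ and arrows $i\to i+1$, where $n$ is read as $0$. Its relations are the $r$ paths of length two in the oriented cycle with middle vertices $n-r+1,\dots,n$. Over an algebraically closed field these are, up to derived equivalence, the connected derived-discrete algebras of finite global dimension that are not of Dynkin type [V, BGS].

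Put
$$\mathcal D=D^b(\operatorname{mod}\Lambda),\qquad p=m+r,\qquad q=n-r.$$
Write $\operatorname{Hom}^*(A,B)=\bigoplus_s\operatorname{Hom}(A,\Sigma^sB)$. We recall the definitions of [B]. Members of collections are always taken up to shift.

* For $A$ indecomposable, $\varphi_A\colon A\to\tau^{-1}A$ is the composite through one indecomposable summand of the middle term of the Auslander–Reiten (AR) triangle.
* An *arc-collection* is a finite set $\underline A$ of indecomposables such that $\varphi_A^*\colon\operatorname{Hom}^*(\tau^{-1}A,B)\to\operatorname{Hom}^*(A,B)$ is zero for all $A,B\in\underline A$. It is *reduced* if no member lies in the thick subcategory generated by the others. Its *components* are the parts of its finest partition into mutually orthogonal subsets.
* Let $f$ be a basis morphism (see §4) between distinct members of a reduced arc-collection. Suppose $f$ does not factor non-trivially through a shift of any member. A *mutation* replaces the source or the target of $f$ by its cone. Write $\underline A\sim\underline B$ if a sequence of mutations takes $\underline A$ to $\underline B$.
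* Write $\underline A\le_{\rm mut}\underline B$ if each component of $\underline A$ extends to a reduced arc-collection that is $\sim\underline B$. The set of $\sim$-classes with this relation is $\mathsf{Arc}^{\rm mut}_{\mathcal D}$.
* Let $C$ be a cylinder with a set $\ell$ of marked points, $p$ on one boundary circle and $q$ on the other. Then $\mathsf{NCSub}$ is the poset of wide subgroupoids of the fundamental groupoid $\Pi(C,\ell)$ generated by finite non-crossing configurations of arcs.

**Theorem** (Broomhead [B]). *There are isomorphisms of posets*
$$\mathsf{Thick}_{\mathcal D}\ \cong\ \mathsf{Arc}^{\rm mut}_{\mathcal D}\ \cong\ \mathsf{NCSub}.$$
*A reduced arc-collection corresponds to the thick subcategory it generates and to the subgroupoid generated by its arcs.*

### Previous work

The only proof of the full theorem that I know is Broomhead's; I follow its arXiv version. It starts from the AR quiver and Hom-hammocks of [BGS, BPP]. It then computes the cones of basis morphisms, controls general cones by a multi-case induction, and proves transitivity of mutation by a long case analysis using theorems of Crawley-Boevey and Araya.

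Page [P] uses the surface model of gentle algebras to classify their finitely generated Ext-connected thick subcategories generated by strings. There, collections are compared by a generation preorder. Chang and Schroll [CS] prove braid group transitivity for full exceptional sequences over derived-discrete algebras. This does not cover collections containing spherelike objects.

### What is new

The contribution is the proof, which uses no result of these papers. We label the marked points of the universal cover by $\mathbb Z$, so that they carry both a linear order and a cyclic order. This gives three simplifications.

1. One Euler form computation replaces the Hom-hammocks, and the cones we need are read off from interval modules (§4).
2. Perpendicular categories replace the analysis of general cones (§5).
3. A length-reducing algorithm takes every reduced arc-collection to an explicit normal form (Proposition 3). It treats exceptional and spherelike objects alike.

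Several ideas are borrowed. The description of $\mathcal D$ by a graded quiver of type $\tilde A$ is due to Kalck and Yang [KY]; we prove what we need of it. The chord model is a periodic version of the polygon model in [BGMS]. The link between perpendicular categories and Kreweras complements is well known [IT, HK]. Non-crossing partitions of an annulus are studied in [BR]. The length reduction is in the spirit of Nielsen reduction and of [R].

We use four standard facts.

* **(S1)** The indecomposable representations of a quiver of type $A$ are the interval modules. Between two of them, $\operatorname{Hom}$ and $\operatorname{Ext}^1$ are not both nonzero, by directedness and the AR formula.
* **(S2)** In a Krull–Schmidt triangulated category, consider a triangle whose first map is left almost split. It is an AR triangle if and only if that map is left minimal, if and only if the third term is indecomposable [Kr, §2].
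* **(S3)** Suppose an idempotent complete algebraic triangulated category equals $\operatorname{thick}(T)$, and $\operatorname{Hom}^*(T,T)$ lies in degree $0$. Then it is equivalent to $K^b(\operatorname{proj}\operatorname{End}T)$ [Ke].
* **(S4)** A simple closed curve in $C$ has class $0$ or $\pm1$ in $\pi_1(C)=\mathbb Z$.

## 2. Chords and partitions

Put $N=p+q$. Choose an $N$-periodic sequence of signs $(\varepsilon_i)_{i\in\mathbb Z}$ with $p$ plus signs and $q$ minus signs per period. The *sign* of $i$ always means $\varepsilon_i$. Place $i$ at the point $\varepsilon_i2^i$ of the circle $\mathbb R\cup\{\infty\}$.

The closed upper half-plane minus $0$, modulo $z\mapsto2^Nz$, is the marked cylinder $C$. Thus $\mathbb Z$ is the set of marked points of the universal cover, and the deck transformation is $\sigma(i)=i+N$.

The symbol $<$ denotes the usual order on $\mathbb Z$. For the cyclic order we use the following notation.

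* $a^+$ is the next marked point after $a$ on the circle. It has the same sign as $a$.
* For $a\neq b$, $I(a,b)$ is the cyclic interval from $a$ (included) to $b$ (excluded). Its complement is $I(b,a)$.
* $a<_vb$ means that $v,a,b$ are distinct and in cyclic order.

A *chord* $ab$ is an unordered pair of distinct integers, drawn as a semicircle. Its *length* is $|a-b|$. It is *mixed* if its ends have different signs. Two chords *cross* if their four ends are distinct and alternate on the circle. The following facts are immediate.

* **(C1)** The integers greater than $v$ form a cyclic interval, and so do those less than $v$. In particular, $ij$ and $kl$ do not cross if $i<j\le k<l$.
* **(C2)** For $u<v$ and $t>0$, the chord $uv$ crosses $\sigma^t(uv)$ if and only if it is not mixed and $\sigma^tu<v$.
* **(C3)** If $uv$ crosses $ww'$, then every chord crossing $uw$ crosses $uv$ or $ww'$.

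A *configuration* is a $\sigma$-invariant set $G$ of pairwise non-crossing chords, viewed as a graph on $\mathbb Z$. Its edges have bounded length. Indeed, unmixed edges have length at most $N$ by (C2), and each mixed edge lies between two consecutive translates of any fixed mixed edge. So $G$ has finitely many orbits, and any chord crosses only finitely many edges.

The quotient $\bar G=G/\sigma$ is a graph embedded in $C$ with vertex set $\ell$. Configurations are exactly the lifts of finite non-crossing configurations of non-contractible arcs.

A partition of $\mathbb Z$ is *non-crossing* if chords lying in different blocks never cross. Let $\mathsf{NC}$ be the set of $\sigma$-invariant non-crossing partitions, ordered by refinement. The partition $\pi(G)$ into connected components of $G$ belongs to $\mathsf{NC}$, because two paths with alternating ends must meet, and edges meet only at vertices.

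Conversely, for $\pi\in\mathsf{NC}$ define
$$G_\pi=\{\,uv: u<v\text{ are consecutive integers of a block of }\pi\,\}.$$
By (C1) this is a configuration, and $\pi(G_\pi)=\pi$.

Morphisms of $\Pi(C,\ell)$ are $\sigma$-orbits of ordered pairs of integers. So its wide subgroupoids are the $\sigma$-invariant equivalence relations on $\mathbb Z$, and $G$ generates $\pi(G)$. Therefore
$$\mathsf{NCSub}=\mathsf{NC}.\tag{1}$$

## 3. Forests

A *forest* is a configuration without cycles. Call a configuration $H$ *linked* if all edges of $\bar H$ lie in one component.

**Lemma 1.** *Let $H$ be a linked forest, possibly empty.*

(a) *If $G\supseteq H$ is a configuration, there is a forest $G'$ with $H\subseteq G'\subseteq G$ and $\pi(G')=\pi(G)$.*

(b) *If $\pi(H)\le\pi\in\mathsf{NC}$, there is a forest $G'\supseteq H$ with $\pi(G')=\pi$.*

*Proof.* (a) A configuration is a forest exactly when the fundamental group of each component of its quotient injects into $\pi_1(C)$. Its partition is determined by the vertex sets of these components, paths joining their vertices, and the images of these groups. So in each component $K$ of $\bar G$ we need a connected spanning subgraph, containing $\bar H\cap K$, whose fundamental group maps isomorphically onto the image of $\pi_1(K)$.

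If $\bar H\cap K$ contains a cycle, it contains exactly one, and this has class $\pm1$ by (S4). Add edges reaching new vertices until the subgraph spans $K$.

Otherwise extend $\bar H\cap K$ to a spanning tree. If some further edge of $K$ closes a cycle of nonzero class, add one such edge. That class is $\pm1$ by (S4).

(b) Let $G\supseteq H$ be maximal among configurations with $\pi(G)\le\pi$. By (a) it suffices to show that $\pi(G)=\pi$.

Suppose not. Choose $u<v$ in one block of $\pi$ but not connected in $G$. Make the number of edges crossed by $uv$ minimal, and subject to this make $v-u$ minimal.

If $uv$ crosses an edge $ww'$, then $uw$ and $wv$ cross fewer edges, by (C3). If $uv$ crosses no edge, then by maximality of $G$ it crosses $\sigma^t(uv)$ for some $t>0$. Put $w=\sigma^tu$. Then $uw$ and $wv$ cross no edge by (C3), and they are shorter than $uv$ by (C2).

In both cases $w$ lies in the block of $u$ and $v$, since $\pi$ is non-crossing. By minimality, $w$ is connected in $G$ to both $u$ and $v$. This is a contradiction. ∎

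Two edges $va,vb$ of a forest are *adjacent* if there is no edge $vw$ with $w$ strictly between $a$ and $b$ in $<_v$. If they also lie in different orbits, a *slide* replaces the orbit of either one by the orbit of $ab$.

**Lemma 2.** *A slide turns a forest $G$ into a forest with the same partition. Its inverse is a slide.*

*Proof.* Let $J$ be the set of points strictly between $a$ and $b$ in $<_v$. A chord that crosses $ab$, but neither $va$ nor $vb$, has the form $vw$ with $w\in J$. By adjacency, $ab$ therefore crosses no edge of $G$. The same then holds for its translates.

Suppose $\sigma^t(ab)$ crosses $ab$. Then $\sigma^t(ab)=vw$ with $w\in J$. Put $v'=\sigma^tv$, so that $v'v$ and $v'w$ are edges. Since $v'w$ does not cross $ab$, we have $v'\in J\cup\{a,b\}$. Adjacency excludes $v'\in J$. So $v'v$ is one of $va,vb$, and it is also one of $\sigma^t(va),\sigma^t(vb)$. This is impossible, because $t\ne0$ and the two orbits differ.

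Thus the slide gives a configuration, clearly with the same components. A graph is acyclic exactly when the vectors $e_u-e_w$ of its edges $uw$ are linearly independent. A slide changes these vectors unitriangularly up to sign, so the result is a forest.

Finally, suppose $vb$ was replaced. Then $av$ and $ab$ lie in different orbits, since $ab\notin G$. They are adjacent, because an edge between them would cross $vb$. So we can slide back. ∎

**Proposition 3.** *Every forest $G$ can be taken to $G_{\pi(G)}$ by slides.*

*Proof.* Suppose some $v$ has two neighbours greater than $v$. By (C1) there are two *adjacent* edges $va,vb$ with $v<a<b$. They have different lengths, so they lie in different orbits. Replace $vb$ by the shorter chord $ab$. Do likewise if $v$ has two smaller neighbours.

The sum of the lengths of the orbits decreases, so the process stops. Then every vertex has at most one larger and at most one smaller neighbour. Each component is a monotone path, so the forest is $G_{\pi(G)}$. ∎

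## 4. The category

We work in a category $\mathcal D'$, which §7 identifies with $\mathcal D$. A *map* means an element of $\operatorname{Hom}^*$ of a single degree. We suppress shifts in triangles.

Let $\tilde Q$ have vertices $\mathbb Z+\frac12$, with one arrow between $i-\frac12$ and $i+\frac12$ for each integer $i$. This arrow points left if $\varepsilon_i=+$ and right if $\varepsilon_i=-$. Let $\mathcal E$ be the bounded derived category of finite-dimensional representations of $\tilde Q$. By (S1), its indecomposables are the shifts of the interval modules $M_{ij}$, one for each chord, supported on the vertices between $i$ and $j$.

Say that $ab$ *separates* a chord $\beta$ if exactly one end of $\beta$ lies in $I(a,b)$. For chords with no common end, this means that they cross. Also, $aa^+$ separates $\beta$ if and only if $a\in\beta$.

**Lemma 4.**

(a) *$\operatorname{Hom}^*(M_\alpha,M_\beta)$ is one-dimensional if $\alpha$ separates $\beta$, and zero otherwise.*

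(b) *For distinct $v,a,b$, a nonzero map $f\colon M_{va}\to M_{vb}$ exists if and only if $a<_vb$. Its cone is $M_{ab}$. Hence $\operatorname{Hom}^*(f,M_\beta)$ is bijective whenever $ab$ does not separate $\beta$.*

(c) *If $\alpha$ and $\beta$ cross, then $\operatorname{thick}(M_\alpha,M_\beta)$ contains $M_{uv}$ for some $u\in\alpha$ and $v\in\beta$.*

*Proof.* (a) The Euler form $\chi(d,e)=\sum_xd_xe_x-\sum_{x\to y}d_xe_y$ makes sense whenever $d$ has finite support. Let $h_k$ be the indicator function of the vertices greater than $k$, so that $\underline{\dim}\,M_{kl}=h_k-h_l$ for $k<l$. Put $\nu_k=1$ if $\varepsilon_k=-$, and $\nu_k=0$ otherwise. For $i<j$, counting vertices and arrows gives
$$\chi(h_i-h_j,h_k)+\nu_j=\begin{cases}\nu_i&k<i,\\ 1&k=i,\\ 1-\nu_k&i<k<j,\\ 0&k=j,\\ \nu_j&k>j.\end{cases}$$
The right side is the indicator function of $I(i,j)$. Indeed, going round the circle from $i$ to $j$, one passes $0$ exactly when $\nu_i=1$, and passes $\infty$ exactly when $\nu_j=1$. Among the $k$ with $i<k<j$, one meets those of sign $+$.

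So $|\chi(M_\alpha,M_\beta)|$ is $1$ if $\alpha$ separates $\beta$, and $0$ otherwise. Now apply (S1).

(b) The first claim follows from (a). For $i<j<k$, the module $M_{ik}$ is a non-split extension of $M_{ij}$ and $M_{jk}$, in one order or the other. So any three points give a triangle with three nonzero maps. By (a), $f$ is one of these maps up to a scalar. The last claim follows from the long exact sequence.

(c) Let the four ends be $i<j<k<l$. If $\varepsilon_j=\varepsilon_k$, the crossing chords are $ik$ and $jl$. Then $M_{jk}$ is a quotient of one of $M_{ik},M_{jl}$ and a submodule of the other. If $\varepsilon_j\ne\varepsilon_k$, the crossing chords are $il$ and $jk$. Then $M_{jk}$ is a submodule or a quotient of $M_{il}$.

In both cases we get a homomorphism between $M_\alpha$ and $M_\beta$ with $\ker\oplus\operatorname{coker}=M_{ij}\oplus M_{kl}$. As the module category is hereditary, a shift of $M_{ij}$ is a summand of its cone. ∎

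The quiver $Q=\tilde Q/\sigma$ is finite and has no oriented cycles. Put $\delta(x)=-r\lfloor x/N\rfloor$. Grade $R=\Bbbk Q$ by giving the image of an arrow $x\to y$ the degree $\delta(y)-\delta(x)$. Regard $R$ as a dg algebra with zero differential. Let $\mathcal D'$ be the derived category of dg $R$-modules with finite-dimensional total cohomology.

A representation $M$ of $\tilde Q$ gives a graded $R$-module $\bigoplus_xM_x$, with $M_x$ in degree $\delta(x)$. Totalising complexes gives an exact functor $F\colon\mathcal E\to\mathcal D'$ with $F\sigma\cong\Sigma^rF$. Put $A_\alpha=FM_\alpha$.

**Lemma 5.** *The category $\mathcal D'$ is Krull–Schmidt, and $\alpha\mapsto A_\alpha$ is a bijection from orbits of chords to indecomposables up to shift. The functor $F$ induces isomorphisms*
$$\bigoplus_{t\in\mathbb Z}\operatorname{Hom}^*_{\mathcal E}(M,\sigma^tM')\ \cong\ \operatorname{Hom}^*_{\mathcal D'}(FM,FM').\tag{2}$$

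*Proof.* For $X\in\mathcal D'$, take a graded projective resolution $0\to P_1\to P_0\to H^*X\to0$. Lift $P_0$ to the cycles of $X$. Then $P_1$ lands in the boundaries, so it lifts through the differential. This gives quasi-isomorphisms
$$X\leftarrow\operatorname{cone}(P_1\to P_0)\to H^*X.$$
These cones are homotopically projective. Computing with them shows that $\operatorname{Hom}^*_{\mathcal D'}$ between graded modules is the sum, over all grading shifts, of the graded $\operatorname{Hom}$ and $\operatorname{Ext}^1$ spaces. In particular, the idempotent complete category $\mathcal D'$ is Hom-finite.

Graded $R$-modules are the representations of a quiver with vertex set $Q_0\times\mathbb Z$. This quiver is a disjoint union of $r$ copies of $\tilde Q$, one of which is embedded by $x\mapsto(x\bmod N,\delta(x))$. The grading shift permutes the copies cyclically, and its $r$-th power is $\sigma$. Both claims now follow, using (S1). ∎

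The arc of $A_\alpha$ is the image of $\alpha$ in $C$. The *basis morphisms* are the images under (2) of the nonzero maps $M_\alpha\to\sigma^tM_\beta$. Up to scalars there is one for each oriented intersection of the two arcs, as in [B].

## 5. Thick subcategories

For a thick subcategory $\mathcal T\subseteq\mathcal D'$, let $\pi_{\mathcal T}$ relate $u$ and $v$ if $u=v$ or $A_{uv}\in\mathcal T$.

**Proposition 6.** *The map $\mathcal T\mapsto\pi_{\mathcal T}$ is an isomorphism $\mathsf{Thick}_{\mathcal D'}\to\mathsf{NC}$. The objects of a configuration $G$ generate the subcategory with partition $\pi(G)$.*

*Proof.* The relation $\pi_{\mathcal T}$ is $\sigma$-invariant. It is transitive by Lemma 4(b) and non-crossing by Lemma 4(c). A thick subcategory is determined by its indecomposables, so the map is an order embedding.

For surjectivity, take $\pi\in\mathsf{NC}$. Let $\mathcal S$ be the set of $A_\alpha$ with $\alpha$ inside a block. Given $u,v$ in different blocks, it suffices to find a thick subcategory containing $\mathcal S$ but not $A_{uv}$.

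Let $B$ be the block of $u$. A *gap* of $B$ is an interval $I(b^+,b')$ disjoint from $B$, where $b,b'\in B$ and possibly $b=b'$. Since $\pi$ is non-crossing, every gap is a union of blocks.

*Suppose $v$ lies in a gap $I(b^+,b')$.* The chord $\gamma=b^+b'$ separates $uv$, but it separates no chord inside a block. By Lemma 4(a) and (2), the thick subcategory
$$A_\gamma^\perp=\{X:\operatorname{Hom}^*(A_\gamma,X)=0\}$$
contains $\mathcal S$ but not $A_{uv}$.

*Suppose $v$ lies in no gap.* Then $B$ is infinite, so it contains two points of one orbit, and $\sigma^tB=B$ for some $t>0$. Hence, if a sign occurs in $B$, every point of that sign outside $B$ lies in a gap consisting of points of that sign. It follows that all of $B$ has the sign opposite to $v$, and that no block contains a mixed chord.

Let $\mathcal X_\pm$ be the additive closure of the shifts of those $A_\alpha$ whose two ends have sign $\pm$. Then $\mathcal X_+\oplus\mathcal X_-$ contains $\mathcal S$ but not $A_{uv}$. Unmixed chords of opposite signs do not separate each other, and $aa^+$ separates every chord with end $a$. Thus $\mathcal X_\pm=\mathcal X_\mp^\perp$. These two subcategories are therefore thick and mutually orthogonal, so their sum is thick.

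The last assertion holds because $\pi(G)$ is the least element of $\mathsf{NC}$ in which every edge of $G$ lies inside a block. ∎

## 6. Arc-collections and mutations

**Lemma 7.** *The map $\operatorname{Hom}^*(\varphi_{A_\alpha},A_\beta)$ is zero if and only if $\alpha$ crosses no translate of $\beta$.*

*Proof.* Let $\alpha=ab$, and set $M_{vv}=0$. Put $L_1=M_{a^+b}$ and $L_2=M_{ab^+}$. Lemma 4(b) gives maps $f_i\colon M_\alpha\to L_i$, nonzero unless $L_i=0$. Shift the $L_i$ so that these maps have degree $0$. We claim that
$$\operatorname{Hom}^*(f_1,M_\beta)\text{ is bijective if }a\notin\beta,\text{ and zero if }a\in\beta.\tag{3}$$
The first part holds because $f_1$ has cone $M_{aa^+}$. For the second, let $\beta=ac$ and assume $L_1\neq0$. The source of the map in (3) is nonzero only if $c\in I(a^+,b)$, and its target is nonzero only if $c\notin I(a,b)$. These conditions exclude each other. The same claim holds for $f_2$ and $b$.

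Complete $f=(f_1,f_2)$ to a triangle
$$M_\alpha\xrightarrow{\ f\ }L_1\oplus L_2\xrightarrow{(g_1,g_2)}L\longrightarrow\Sigma M_\alpha .$$
By (3), every map $M_\alpha\to M_\beta$ with $\beta\ne\alpha$ factors through $f$. So $f$ is left almost split. It is left minimal, since $\operatorname{End}(L_1\oplus L_2)$ consists of diagonal matrices of scalars by Lemma 4(a). By (S2), $L$ is indecomposable.

The functor $F$ is faithful, so the image triangle does not split. By (2), a map from $A_\alpha$ to an indecomposable is, modulo maps factoring through $Ff$, zero or an isomorphism. Since $\operatorname{End}A_\alpha$ is local, $Ff$ is left almost split. As $FL$ is indecomposable, the image is an AR triangle. It gives $\varphi_{A_\alpha}=F\varphi$, where
$$\varphi=g_1f_1=-g_2f_2.$$

By (2), it remains to show that $\operatorname{Hom}^*(\varphi,M_\beta)\neq0$ exactly when $\alpha$ and $\beta$ cross. If they share an end, this map is zero by (3). Otherwise (3) lets us write any $h\colon M_\alpha\to M_\beta$ as $h_1f_1=h_2f_2$. Then $(h_1,-h_2)$ factors through $(g_1,g_2)$, so $h$ factors through $\varphi$. The image is thus all of $\operatorname{Hom}^*(M_\alpha,M_\beta)$, which is nonzero exactly when the chords cross. ∎

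Let $G$ be a configuration. By Lemma 4, the nonzero maps between the modules of distinct edges are, up to scalars, the *angles*
$$M_{va}\to M_{vb},\qquad a<_vb.$$
They compose as follows.

* The composite of two angles at the same vertex is an angle, by the last part of Lemma 4(b).
* A composite $M_{va}\to M_{vb}\to M_{bc}$ of angles at different vertices is zero. If $c\ne a$, the chords $va$ and $bc$ have no common end and do not cross. If $c=a$, the two maps are consecutive in a triangle.

By (2), the identities and the orbits of angles give a basis of the graded endomorphism algebra of $\bigoplus_{\alpha\in G/\sigma}A_\alpha$.

**Proposition 8.** *Under $\alpha\mapsto A_\alpha$:*

(a) *arc-collections correspond to configurations, and their components to the components of $\bar G$ that contain an edge;*

(b) *reduced arc-collections correspond to forests;*

(c) *mutations correspond to slides.*

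*Proof.* (a) This follows from Lemma 7 and the basis just described.

(b) By Proposition 6, the collection of $G$ is reduced exactly when no proper subconfiguration has the same partition. Forests have this property. By Lemma 1(a) with $H=\emptyset$, only forests do.

(c) A basis morphism between distinct members comes from an angle $M_{va}\to M_{vb}$ between edges in different orbits. Non-invertible maps between members are linear combinations of angles. So, by the composition rules, the morphism factors non-trivially through a member exactly when $va$ and $vb$ are not adjacent. Its cone is $A_{ab}$. ∎

*Remark on conventions.* The definitions involve choices of $\varphi_A$ and of basis morphisms, and ours match those of [B]. By a dimension count, the cone of $\varphi_A$ determines whether $\varphi_A^*$ vanishes. Here the octahedral axiom gives the cone $A_{aa^+}\oplus A_{bb^+}$ up to shifts. As in [B], this is the sum of the two mouth objects attached to the ends of the arc. The basis morphisms of [B] are composites of irreducible maps, or span the infinite radical of a Hom space. Taking the $Ff_i$ as the irreducible maps, both kinds lie in single summands of (2).

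## 7. Proof of the theorem

**Lemma 9** (cf. [KY]). *There is a triangle equivalence $\mathcal D'\simeq\mathcal D$.*

*Proof.* List the points of sign $+$ as $x_s$ for $s\in\mathbb Z$, with $x_{s+1}=x_s^+$. Then $\sigma x_s=x_{s+p}$. Choose points $y_1,\dots,y_q$ of sign $-$ with $y_{i+1}=y_i^+$. Define
$$\begin{aligned}\gamma_i&=x_0x_{m+1+i}&&(-m\le i\le0),\\ \gamma_i&=x_0y_i&&(1\le i\le q),\\ \gamma_{q+s}&=x_{1-s}x_{-s}&&(1\le s<r),\\ \gamma_n&=x_{1-r}x_{-p}=\sigma^{-1}\gamma_0.\end{aligned}$$
The translates of these chords form a configuration whose partition has a single block. By Proposition 6, the objects $A_{\gamma_i}$ with $-m\le i<n$ generate $\mathcal D'$.

The edges at $x_0$ are $\gamma_{-m},\dots,\gamma_{q+1}$, in this order. For $1\le s<r$, the edges at $x_{-s}$ are $\gamma_{q+s},\gamma_{q+s+1}$, in this order. Up to translation, all other vertices are leaves. By the composition rules, the graded endomorphism algebra has exactly the quiver and relations of $\Lambda$.

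The modules of $\gamma_0,\gamma_{q+1},\dots,\gamma_n$ have disjoint supports. So the $r$ angles between consecutive ones have degree $1$. Going once round the oriented cycle therefore leads from $M_{\gamma_0}$ to $\Sigma^r\sigma^{-1}M_{\gamma_0}$. Since $F\sigma\cong\Sigma^rF$, the cycle has total degree $0$ in $\mathcal D'$.

We can thus shift the $A_{\gamma_i}$ so that every arrow has degree $0$. The mirror-image configuration gives the opposite algebra, so conventions for composing paths do not matter. By (S3), $\mathcal D'\simeq K^b(\operatorname{proj}\Lambda)=\mathcal D$. ∎

*Proof of the Theorem.* Lemma 9, Proposition 6 and (1) give
$$\mathsf{Thick}_{\mathcal D}\cong\mathsf{NC}=\mathsf{NCSub}.$$

By Proposition 8, reduced arc-collections are forests and mutations are slides. Every $\pi\in\mathsf{NC}$ is the partition of the forest $G_\pi$. By Lemma 2 and Proposition 3, two forests are related by slides exactly when they have the same partition. So $G\mapsto\pi(G)$ is a bijection $\mathsf{Arc}^{\rm mut}_{\mathcal D}\to\mathsf{NC}$.

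It remains to compare the orders. Let $G$ and $G'$ be forests. The components of the collection of $G$ are linked forests $H$ whose union is $G$.

If $G\le_{\rm mut}G'$, each $H$ lies in a forest with partition $\pi(G')$. Hence $\pi(G)\le\pi(G')$.

Conversely, suppose $\pi(G)\le\pi(G')$. By Lemma 1(b), each $H$ extends to a forest with partition $\pi(G')$. That forest is mutation equivalent to $G'$, so $G\le_{\rm mut}G'$.

Thus $\le_{\rm mut}$ is a well-defined partial order on mutation classes, and the bijection is an isomorphism of posets. ∎
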